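\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

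\title{Removing all disjoint pairs at a polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a family $\ff\subset\binom{[n]}{k}$ cannot be made intersecting by deleting fewer than $\eps\binom nk$ sets. What fraction of all pairs of disjoint $k$-sets must lie in $\ff$? For $k=pn$ with $p<1/2$, the removal lemma of Friedgut and Regev gives a lower bound that does not depend on $n$, but its dependence on $\eps$ is of tower type. We prove that the truth is a power of $\eps$, and we find the optimal exponent: as $n\to\infty$, it equals $\ln(4p^2)/\ln(4p(1-p))$. We also prove polynomial removal lemmas for matchings of any fixed size and for intersecting families of words over any alphabet with at least three letters. One step of the proofs resembles the technique of boosting measure by random gluings, which Iarovikova, Noskov, Sokolov and Terekhov, following Keevash, Lifshitz, Long and Minzer, used for the Erd\H{o}s--S\'os problem.
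\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

The Kneser graph $K(n,k)$ has the vertex set $\binom{[n]}{k}$, and its edges are the pairs of disjoint sets. Its independent sets are the intersecting families. For $\ff\subset\binom{[n]}k$, let $d(\ff)$ be the fraction of the edges of $K(n,k)$ with both ends in $\ff$. We say that $\ff$ is \textit{$\eps$-far from intersecting} if at least $\eps\binom nk$ sets have to be deleted from it to make it intersecting. The removal problem for Kneser graphs, which goes back to Friedgut and Regev~\cite{FR18}, is the following.

\begin{problem}\label{prob:kneser}
Fix $p\in(0,1/2)$ and let $k=\lfloor pn\rfloor$. How small can $d(\ff)$ be if $\ff\subset\binom{[n]}{k}$ is $\eps$-far from intersecting? Is it bounded below by a power of $\eps$ that does not depend on $n$?
\end{problem}

A greedy argument finds $\frac\eps2\binom nk$ edges in such a family. This is an exponentially small fraction of all edges, so even the existence of a bound independent of $n$ is far from obvious. For families of nearly the size of a star, or of a union of a few stars, good bounds were obtained by Das and Tran~\cite{DT16} by spectral methods. For general families, the basic result is the following.

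\begin{theorem}[Friedgut and Regev~\cite{FR18}]\label{thm:FR}
For all $p\in(0,1/2)$ and $\eps>0$ there is $\delta>0$ with the following property. If $k=pn$ and $\ff\subset\binom{[n]}{k}$ is $\eps$-far from intersecting, then $d(\ff)\ge\delta$.
\end{theorem}

Combined with the work of Dinur and Friedgut~\cite{DF09}, it shows that every intersecting family is essentially contained in an intersecting junta. The proof of Theorem~\ref{thm:FR} follows Fox's proof of the graph removal lemma~\cite{Fox11}, and it gives a tower-type bound on $1/\delta$. It is not clear in advance what to expect instead. The triangle removal lemma admits no polynomial bound~\cite{RS78}, while its arithmetic analogue in vector spaces over a fixed finite field does~\cite{FL17}.

Theorem~\ref{thm:FR} has analogues in other settings. Lifshitz~\cite{Lif20} extended it to matchings of $s$ sets, and Alekseev and Filmus~\cite{AF25} placed it in a general theory of approximate polymorphisms. Both arguments use regularity lemmas. Friedgut and Regev themselves treated a wide class of product graphs, whose independent sets were studied in~\cite{DFR08}. The model example is the graph on $[m]^n$, $m\ge3$, in which two words are adjacent if they differ in every coordinate. So it is natural to ask the following question as well.

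\begin{problem}\label{prob:others}
Do the removal lemmas for matchings of $s$ sets and for subfamilies of $[m]^n$ hold with polynomial bounds?
\end{problem}

As far as we know, no polynomial bound was available in any of these settings. Our main result settles Problem~\ref{prob:kneser} and gives the optimal exponent. For $n\ge 2k+2$ and $p\in(0,1/2)$, put
\[
\alpha(n,k)=\frac{\ln\big(\lfloor n^2/4\rfloor/k^2\big)}{\ln\big(\lfloor n^2/4\rfloor/(k(n-k))\big)},
\qquad
\alpha(p)=\frac{\ln(4p^2)}{\ln(4p(1-p))}.
\]
Note that $\alpha(n,\lfloor pn\rfloor)\to\alpha(p)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n\ge2k+2$. If $\ff\subset\binom{[n]}k$ is $\eps$-far from intersecting, then
\[
d(\ff)\ge\eps^{\alpha(n,k)}.
\]
Conversely, for all $p\in(0,1/2)$, $\alpha'<\alpha(p)$ and $c>0$ there is $\eps>0$ such that, for all large $n$, some family $\ff\subset\binom{[n]}{\lfloor pn\rfloor}$ is $\eps$-far from intersecting and has $d(\ff)<c\,\eps^{\alpha'}$.
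\end{theorem}

\noindent\textbf{\textit{Remark.}} We have $\alpha(1/3)\approx6.9$ and $\alpha(1/2-\zeta)\sim1/\zeta$ as $\zeta\to0$, while $\alpha(n,k)=2+o(1)$ for $k=o(n)$. By Theorem~\ref{thm:main}, querying $O(\eps^{-\alpha(n,k)})$ random disjoint pairs is a one-sided test for being intersecting. Efficient one-sided tests were found earlier by Haviv and Parnas~\cite{HP24} when $\eps$ is at least a fixed power of $k^2/n$.

\vspace{0.2cm}

The next two theorems answer Problem~\ref{prob:others}.

\begin{theorem}\label{thm:matchings}
For all $s\ge2$ and $\zeta\in(0,1)$ there is $C$ such that the following holds whenever $sk\le(1-\zeta)n$. Suppose that at least $\eps\binom nk$ sets have to be deleted from $\ff\subset\binom{[n]}k$ to leave no $s$ pairwise disjoint sets. Then $\ff$ contains at least an $(\eps/2)^C$ fraction of all $s$-tuples of pairwise disjoint $k$-sets.
\end{theorem}

\begin{theorem}\label{thm:words}
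Let $m\ge3$ and $n\ge1$. Suppose that at least $\eps m^n$ words have to be deleted from $\ff\subset[m]^n$ to leave no two words that differ in every coordinate. Then $\ff$ contains at least an $\eps^{C_m}$ fraction of all such pairs of words, where $C_m=\alpha(m,1)$ for $m\ge4$ and $C_3=6002$.
\end{theorem}

We do not claim that the exponents in Theorems~\ref{thm:matchings} and~\ref{thm:words} are optimal. Nor do we obtain a polynomial bound for all the product graphs covered by~\cite{FR18}; powers of a long odd cycle, for instance, remain open.

One step of our proofs resembles the measure boosting argument of Iarovikova, Noskov, Sokolov and Terekhov~\cite{INST25}, which develops that of Keevash, Lifshitz, Long and Minzer~\cite{KLLM23}. We combine this step with entropy maximization and, for $m=3$, with a rank argument in the spirit of~\cite{CFGLS93,Blo93}. Other borrowed ideas are credited where they appear.

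Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:prelim}, we explain the method, reduce all three theorems to one kind of entropy inequality, and prove the boosting lemma. The inequality is then established for Kneser graphs and alphabets of size $m\ge4$ in Section~\ref{sec:pairs}, for matchings in Section~\ref{sec:matchings}, and for $m=3$ in Section~\ref{sec:three}. Section~\ref{sec:final} derives the theorems and presents the extremal example. Two elementary computations are postponed to the appendices.

\section{Notation}\label{sec:notation}

A \textit{host} on a finite set $V$ is a non-empty set $\cE\subset V^s$ of tuples with distinct entries, closed under permuting the entries, such that each entry of a uniformly random tuple of $\cE$ is uniform on $V$. We use two hosts:
\begin{align*}
\cK_s(n,k)&=\Big\{(x_1,\dots,x_s)\in\tbinom{[n]}k^s : x_1,\dots,x_s\text{ are pairwise disjoint}\Big\},\\
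\cC(m,n)&=\big\{(x,y)\in[m]^n\times[m]^n : x_i\ne y_i\text{ for all }i\big\}.
\end{align*}
The uniform measure on $\cE$ is denoted by $\mu$, and $d(\ff)=\mu(\cE\cap\ff^s)$ for $\ff\subset V$. We call $\ff$ \textit{$\eps$-far} if every $\ff'\subset\ff$ with $d(\ff')=0$ satisfies $|\ff\setminus\ff'|\ge\eps|V|$. The \textit{holes} of a tuple of disjoint subsets of $[n]$ are the elements that lie in none of them. For a word $x$, we write $x_{<i}=(x_1,\dots,x_{i-1})$, and define $x_{\le i}$, $x_{>i}$ and $x_{\ge i}$ similarly.

All logarithms are natural, and $0\ln0=0$. We write $H$ for entropy and $\KL(\nu\|\nu')=\sum_z\nu(z)\ln\frac{\nu(z)}{\nu'(z)}$ for relative entropy.

The following convention is used throughout. Fix a probability measure $\nu$ on $\cE$. We draw $\bx=(x_1,\dots,x_s)$ from $\nu$, and then generate other random variables from $\bx$ by some random rule. In the \textit{reference experiment}, $\bx$ is drawn from $\mu$ and the same rule is applied. For a random variable $U$, we denote by $D(U)$ the relative entropy of its law with respect to its reference law. We put
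\[
D(U\mid U')=D(U,U')-D(U').
\]
By the chain rule, this is the expected relative entropy between the two conditional laws of $U$ given $U'$, so it is non-negative. Since the rule is the same in both experiments, $D(\bx,U)=D(\bx)$ for every $U$. The symbols $\PP$ and $\EE$ refer to the experiment that starts from $\nu$.

\section{Preliminaries}\label{sec:prelim}

To find two words that disagree everywhere, the authors of~\cite{KLLM23,INST25} merge letters of the alphabet by a random map, called a gluing. Two properties make this useful. First, words that disagree after the gluing also disagreed before it. Second, by hypercontractivity, the gluing raises the measure of a pseudorandom family from $\gamma$ to $\gamma^{1-c}$, where $c$ does not depend on $n$.

The reduction to pseudorandom families requires fixing many coordinates, which is too expensive for us. Our argument avoids it and differs in two ways: \textit{the gluing is chosen so that it keeps a given disjoint pair apart, and the boosting is applied to the neighbourhoods of the two ends of this pair.} Informally, if $\ff$ spans very few edges, then the neighbourhoods in $\ff$ are tiny, and the gluing makes them much larger. Any two sets kept apart by the same gluing are disjoint, so this produces many new edges. To turn this into a contradiction, we start from a distribution on the edges whose entropy cannot be increased.

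\subsection{Relative entropy}

We use the joint convexity of $\KL$ and the following standard inequalities (see~\cite{CT06}). Here $h$ is any function, and it may take the value $-\infty$:
\begin{gather}
\EE_\nu h\le\KL(\nu\|\nu')+\ln\EE_{\nu'}e^h,\label{eq:gibbs}\\
\frac12\|\nu-\nu'\|_1^2\le\KL(\nu\|\nu')\le\sum_z\frac{(\nu(z)-\nu'(z))^2}{\nu'(z)}.\label{eq:pinsker}
\end{gather}
In particular, \eqref{eq:gibbs} shows that the support of $\nu$ has $\nu'$-measure at least $e^{-\KL(\nu\|\nu')}$.

\begin{claim}[Ahlswede and G\'acs~\cite{AG76}]\label{claim:tensor}
For $i\in[n]$, let $\lambda_i$ be a probability measure and $P_i$ a Markov kernel such that $\KL(\sigma P_i\|\lambda_iP_i)\le\rho\KL(\sigma\|\lambda_i)$ for all $\sigma$. Then the same inequality holds for $\bigotimes_i\lambda_i$ and $\bigotimes_iP_i$.
\end{claim}

\begin{proof}
Let $U$ be the input and $U'$ the output, with $\bigotimes_i\lambda_i$ as the reference law of $U$. Given $U_{<i}$, the variables $U'_i$ and $U'_{<i}$ are independent. So convexity gives $D(U'_i\mid U'_{<i})\le D(U'_i\mid U_{<i})\le\rho D(U_i\mid U_{<i})$. Now sum over $i$.
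\end{proof}

The next tool is needed only for $m=3$. A \textit{density matrix} is a positive semidefinite matrix $R$ of trace one, and $S(R)$ denotes the entropy of its list of eigenvalues. Given a partition of the index set, let $\Phi(R)$ be obtained from $R$ by replacing all entries outside the diagonal blocks by zeros.

\begin{theorem}[Lindblad~\cite{Lin75}]\label{thm:lindblad}
For a random density matrix $R$ with finitely many values,
\[
S(\EE R)-\EE S(R)\ge S(\EE\Phi(R))-\EE S(\Phi(R)).
\]
\end{theorem}

This is the monotonicity of quantum relative entropy under $\Phi$, applied to $R$ and $\EE R$ and then averaged.

\subsection{Factorized measures}

\begin{definition}
A probability measure $\nu$ on a host $\cE$ is \textbf{factorized} if there are functions $f_j:V\to[0,\infty)$ such that $\nu(\bx)=f_1(x_1)\cdots f_s(x_s)$ for all $\bx\in\cE$.
\end{definition}

It is classical that such measures arise when entropy is maximized subject to conditions on the marginals~\cite{Csi75}. This gives the following reduction.

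\begin{lemma}\label{lem:reduction}
Let $c_0\ge0$ and $c_1,\dots,c_s>0$. Suppose that every factorized measure on $\cE$ satisfies
\[
D(\bx)\le c_0+\sum_{j=1}^sc_jD(x_j).
\]
Then every $\eps$-far family $\ff\subset V$ has $d(\ff)\ge e^{-c_0}\eps^{c_1+\dots+c_s}$.
\end{lemma}

\begin{proof}
Take a maximal collection of tuples from $\cE\cap\ff^s$, no two of which share an entry, and let $\cG$ be the set of all their entries. Then $d(\ff\setminus\cG)=0$, so $|\cG|\ge\eps|V|$. Let $\nu_0$ be the law of a uniformly random tuple of the collection, with its entries permuted uniformly at random. All its marginals are uniform on $\cG$, so they satisfy $D(x_j)\le\ln(1/\eps)$.

For $\lambda>0$, let $\nu$ minimize $D(\bx)+\lambda\sum_jc_jD(x_j)$ over all probability measures on $\cE\cap\ff^s$. It is positive on all of $\cE\cap\ff^s$. Indeed, mixing in a new tuple with a small weight $\theta$ changes $D(\bx)$ by $\theta\ln\theta+O(\theta)$ and, by convexity, increases each $D(x_j)$ by at most $O(\theta)$. Hence, denoting the marginals by $\nu_j$, the Lagrange condition says that $\ln\nu(\bx)+\lambda\sum_jc_j\ln\nu_j(x_j)$ is constant on $\cE\cap\ff^s$. So $\nu$ is factorized: take $f_j$ proportional to $\nu_j^{-\lambda c_j}$ on the support of $\nu_j$, and zero elsewhere.

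Applying the hypothesis to $\nu$, and then comparing $\nu$ with $\nu_0$, we get
\[
\ln\frac1{d(\ff)}\le D(\bx)\le c_0+\sum_jc_jD(x_j)\le c_0+\sum_jc_j\ln\frac1\eps+\frac{\KL(\nu_0\|\mu)}\lambda .
\]
It remains to let $\lambda\to\infty$.
\end{proof}

\subsection{Random gluings}

\begin{definition}
Let $\bx\in\cK_s(n,k)$, and let $\ba=(a_1,\dots,a_s)$ be non-negative integers with $\sum_ja_j\le n-sk$. Choose uniformly at random disjoint sets $Z_1,\dots,Z_s$ of holes of $\bx$ with $|Z_j|=a_j$, and put $W_j=x_j\cup Z_j$. We call $\bW=(W_1,\dots,W_s)$ the \textbf{$\ba$-enlargement} of $\bx$.
\end{definition}

When all holes are used, $\bW$ is a random gluing $[n]\to[s]$ that sends $x_j$ to $j$.

\begin{claim}\label{claim:enlarge}
Let $\nu$ be a factorized measure on $\cK_s(n,k)$, and let $\bW$ be the $\ba$-enlargement of $\bx$.
\begin{enumerate}
\item[(a)] Given $\bW$, the sets $x_j$ are independent, and the law of $x_j$ is proportional to $f_j$ on $\binom{W_j}k$.
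\item[(b)] On tuples of disjoint sets of sizes $k+a_j$, the law of $\bW$ is proportional to $\prod_j\bar f_j(W_j)$, where $\bar f_j(W)=\sum_{x\in\binom Wk}f_j(x)$.
\item[(c)] $D(\bx)=D(\bW)+\sum_jD(x_j\mid W_j)$.
\end{enumerate}
\end{claim}

\begin{proof}
All tuples $\bx$ have the same number of enlargements, and subsets of disjoint sets are disjoint. So the joint law of $(\bx,\bW)$ is proportional to $\prod_jf_j(x_j)\one\{x_j\subset W_j\}$, which gives (a) and (b). Since $\mu$ is factorized too, (a) yields $D(\bx\mid\bW)=\sum_jD(x_j\mid W_j)$, and (c) follows.
\end{proof}

\subsection{The measure boosting argument}

The next lemma takes the place of hypercontractivity. It is an entropic statement of Kruskal--Katona type: passing to complements, it implies that a family of $(N-r)$-sets of measure $\gamma$ has an upper shadow of measure at least $\gamma^\rho$ on the level $N-a$. We need the exact value of $\rho$. The case $r=N-1$ is contained in the work of Bristiel and Caputo~\cite{BC24}.

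\begin{lemma}\label{lem:boost}
Let $1\le r\le N-1$ and $0\le a\le r$. Let $Z$ be a random $r$-subset of $[N]$ whose reference law is uniform, and let $Z'$ be a uniformly random $a$-subset of $Z$. Then
\[
D(Z')\le\rho\,D(Z),\qquad\text{where}\quad\rho=\frac{\ln(N/(N-a))}{\ln(N/(N-r))}\le\frac ar.
\]
\end{lemma}

We reduce it to the case $r=2$, $a=1$, as in the local-to-global arguments for entropy~\cite{CLV21}. That case follows from an inequality between means. We believe the inequality to be known and claim no novelty for it; a proof is given in Appendix~\ref{app:means}.

\begin{lemma}\label{lem:means}
Let $M\ge3$ and $\gamma=\gamma_M=\frac{2\ln(1-1/M)}{\ln(1-2/M)}$. For all $w_1,\dots,w_M\ge0$,
\[
\frac1{M(M-1)}\sum_{i\ne j}w_iw_j\le\Big(\frac1M\sum_iw_i^\gamma\Big)^{2/\gamma}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
First, let $(z,z')$ be an exchangeable pair of distinct elements of $[M]$ whose reference law is uniform. Put $w_i=(M\,\PP(z=i))^{1/\gamma_M}$. By Lemma~\ref{lem:means}, the reference expectation of $w_zw_{z'}$ is at most $1$. So \eqref{eq:gibbs} gives $\frac2{\gamma_M}D(z)=\EE\ln(w_zw_{z'})\le D(z,z')$. Equivalently,
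\begin{equation}\label{eq:local}
\frac{D(z)}{\ln\frac M{M-1}}\le\frac{D(z'\mid z)}{\ln\frac{M-1}{M-2}}.
\end{equation}

Now let $z_1,\dots,z_r$ be a uniformly random ordering of $Z$. Put $\delta_i=D(z_i\mid z_{<i})$ and $\ell_i=\ln\frac{N-i+1}{N-i}$. For $i<r$, apply \eqref{eq:local} to $(z_i,z_{i+1})$ conditionally on $z_{<i}$, with $M=N-i+1\ge3$. This shows that $\delta_i/\ell_i$ is non-decreasing in $i$. Therefore
\[
D(Z')=\sum_{i\le a}\delta_i\le\frac{\ell_1+\dots+\ell_a}{\ell_1+\dots+\ell_r}\sum_{i\le r}\delta_i=\rho\,D(Z).
\]
Finally, $\rho\le a/r$ because $\ell_i$ is increasing in $i$.
\end{proof}

\section{Case of two sets, and of words with $m\ge4$}\label{sec:pairs}

In this section $s=2$, and we write $\bx=(x,y)$ and $\nu(x,y)=f(x)g(y)$.

\begin{theorem}\label{thm:pairs}
Let $n\ge2k+2$, $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Every factorized measure on $\cK_2(n,k)$ satisfies
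\begin{equation}\label{eq:pairs}
D(x,y)\,\ln\frac{n_1n_2}{k(n-k)}\le D(x)\ln\frac{n_2}k+D(y)\ln\frac{n_1}k.
\end{equation}
\end{theorem}

\begin{proof}
Let $\bW$ be the $(n_1-k,n_2-k)$-enlargement of $(x,y)$. It uses all holes, so each of $W_1,W_2$ determines $\bW$. By Claim~\ref{claim:enlarge}(c),
\begin{align}
D(x,y)&=D(x,\bW)+D(y,\bW)-D(\bW)\notag\\
&\le D(x)+D(y)+D(\bW\mid x)+D(\bW\mid y).\label{eq:split}
\end{align}

Condition on $x$. Then $y$ carries the same information as the set $Z$ of holes, which is an $(n-2k)$-subset of $[n]\setminus x$ with uniform reference law. Likewise, $\bW$ carries the same information as $W_1\setminus x$, a uniformly random $(n_1-k)$-subset of $Z$. Lemma~\ref{lem:boost} with $N=n-k$, and the same argument for $y$, give
\begin{equation}\label{eq:contract}
D(\bW\mid x)\le\rho_1D(y\mid x),\qquad D(\bW\mid y)\le\rho_2D(x\mid y),
\end{equation}
where $L=\ln\frac{n-k}k$, $\rho_1=\frac1L\ln\frac{n-k}{n_2}$ and $\rho_2=\frac1L\ln\frac{n-k}{n_1}$. Substituting this in \eqref{eq:split}, we obtain
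\[
(1-\rho_1-\rho_2)D(x,y)\le(1-\rho_1)D(x)+(1-\rho_2)D(y).
\]
After multiplication by $L$, this is \eqref{eq:pairs}.
\end{proof}

The logarithm on the left of \eqref{eq:pairs} is positive, since $k<n_1$. The same argument works for words if the alphabet is glued separately in each coordinate.

\begin{theorem}\label{thm:four}
Let $m\ge4$, $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. Every factorized measure on $\cC(m,n)$ satisfies
\[
D(x,y)\,\ln\frac{m_1m_2}{m-1}\le D(x)\ln m_2+D(y)\ln m_1.
\]
\end{theorem}

\begin{proof}
Given $(x,y)$, choose independently for each $i$ a uniformly random gluing $\pi_i:[m]\to\{1,2\}$ with $|\pi_i^{-1}(1)|=m_1$, $\pi_i(x_i)=1$ and $\pi_i(y_i)=2$. Put $\pi=(\pi_1,\dots,\pi_n)$. The joint law of $(x,y,\pi)$ is proportional to
\[
f(x)\prod_i\one\{\pi_i(x_i)=1\}\cdot g(y)\prod_i\one\{\pi_i(y_i)=2\}.
\]
So $x$ and $y$ are independent given $\pi$ in both experiments, and \eqref{eq:split} holds with $\pi$ in place of $\bW$.

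Given $x$, the reference law of $y$ is a product measure, and $\pi_i$ is obtained from $y_i$ by the kernel of the previous proof for $\cK_2(m,1)$. The same is true with $x$ and $y$ interchanged. By Claim~\ref{claim:tensor}, inequalities \eqref{eq:contract} hold for $\pi$, with $(m,1)$ in place of $(n,k)$. We conclude as before.
\end{proof}

\section{Case of $s$ sets}\label{sec:matchings}

Our goal here is the following inequality.

\begin{theorem}\label{thm:tuples}
For all $s\ge2$ and $\zeta\in(0,1)$ there is $C$ such that, if $sk\le(1-\zeta)n$, then every factorized measure on $\cK_s(n,k)$ satisfies
\[
D(\bx)\le C+C\sum_{j=1}^sD(x_j).
\]
\end{theorem}

Since $D(\bx)\le\ln|\cK_s(n,k)|\le n\ln(s+1)$, we may assume that $n$ is large in terms of $s$ and $\zeta$. Let $r=n-sk\ge\zeta n$ be the number of holes. For $0\le a\le r$, take any enlargement with $a_j=a$ and put
\[
\phi_j(a)=D(x_j\mid W_j),\qquad\Delta_j(a)=D(W_j).
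\]
These quantities do not depend on the other $a_i$, and $\phi_j(0)=0$, $\Delta_j(0)=D(x_j)$.

For $s\ge3$ the estimate \eqref{eq:split} is too wasteful, so we build the gluing gradually. There are three steps.

\textbf{Step 1.} We add holes one at a time, and show that $\sum_j\phi_j$ grows at most a constant times faster than $\sum_j\Delta_j$ decreases.

\textbf{Step 2.} We use Lemma~\ref{lem:boost} to deduce a bound on $\sum_j\phi_j(r)$.

\textbf{Step 3.} We show that the complete gluing loses a constant fraction of $D(\bx)$, while the loss is at most $\sum_j\phi_j(r)$.

The first step is the content of the next lemma.

\begin{lemma}\label{lem:flow}
If $r-sa\ge s$, then
\[
\frac{r-sa-s+1}{n-k-a}\sum_j\big(\phi_j(a+1)-\phi_j(a)\big)\le\sum_j\big(\Delta_j(a)-\Delta_j(a+1)\big).
\]
\end{lemma}

\begin{proof}
Put $t=k+a$ and $\kappa_j=\phi_j(a+1)-\phi_j(a)$. Let $\bW$ be the $(a,\dots,a)$-enlargement, and let $u$ be a uniformly random hole of $\bW$. Let $\bW^j$ be obtained from $\bW$ by adding $u$ to $W_j$; it is again an enlargement of $\bx$. We have $D(\bW)=D(\bW,u)=D(\bW^j,u)$. Hence Claim~\ref{claim:enlarge}(c) gives
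\begin{equation}\label{eq:kappa}
\kappa_j=D(\bW)-D(\bW^j)=D(u\mid\bW^j)=D(u\mid W_j\cup\{u\}).
\end{equation}
The last equality holds because, by Claim~\ref{claim:enlarge}(b), the law of $u$ given $\bW^j$ depends only on $W_j\cup\{u\}$. Expanding $D(W_j,u)$ in two ways, we get
\begin{equation}\label{eq:twoways}
\Delta_j(a+1)+\kappa_j=\Delta_j(a)+D(u\mid W_j).
\end{equation}

To bound the last term, condition on $W_j$. Let $\sigma$ be the conditional law of $u$. For $i\ne j$, let $\sigma_i$ be the conditional law of a uniformly random element of $W_i\cup\{u\}$. An element $v\notin W_j$ is a hole of $\bW$ with probability $(r-sa)\sigma(v)$, and it lies in $W_i$ with probability $(t+1)\sigma_i(v)-\sigma(v)$. These probabilities add up to $1$. So the uniform measure $\omega$ on $[n]\setminus W_j$ is the convex combination
\[
\omega=\frac{t+1}{n-t}\sum_{i\ne j}\sigma_i+\frac{r-sa-s+1}{n-t}\,\sigma .
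\]
By convexity, $\KL(\sigma\|\omega)\le\frac{t+1}{n-t}\sum_{i\ne j}\KL(\sigma\|\sigma_i)$. Next, $\sigma$ is the average over $\bW^i$ of the law of $u$ given $\bW^i$, and $\sigma_i$ is the same average of the reference law of $u$ given $\bW^i$. So $\EE\KL(\sigma\|\sigma_i)\le\kappa_i$ by convexity and \eqref{eq:kappa}. Therefore
\[
D(u\mid W_j)\le\frac{t+1}{n-t}\sum_{i\ne j}\kappa_i .
\]
Substitute this in \eqref{eq:twoways} and sum over $j$. Since $n-t-(s-1)(t+1)=r-sa-s+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
\textbf{Step 1.} Put $b=\lfloor r/(2s)\rfloor$, so that $b\ge r/(4s)$ for large $n$. For $a<b$, we have $r-sa-s\ge r/2\ge\zeta n/2$. The increments of $\phi_j$ are non-negative by \eqref{eq:kappa}. Summing Lemma~\ref{lem:flow} over $a<b$, we obtain
\begin{equation}\label{eq:step1}
\sum_j\phi_j(b)\le\frac2\zeta\sum_jD(x_j).
\end{equation}

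\textbf{Step 2.} Fix $j$, and write $\bx_{-j}=(x_i)_{i\ne j}$. Let $Z$ be the set of holes of $\bx$, and let $Z'$ be the set of holes that remain when $x_j$ alone is enlarged by $a$ elements. By Claim~\ref{claim:enlarge}(a),
\[
\phi_j(a)=D(x_j\mid\bx_{-j},Z')=D(Z\mid\bx_{-j})-D(Z'\mid\bx_{-j}).
\]
In particular, $\phi_j(r)=D(Z\mid\bx_{-j})$. Since $Z'$ is a uniformly random $(r-a)$-subset of $Z$, Lemma~\ref{lem:boost} with $N=k+r$ gives $\frac ar\phi_j(r)\le\phi_j(a)\le\phi_j(r)$. Together with \eqref{eq:step1}, this yields
\begin{equation}\label{eq:step2}
\sum_j\phi_j(r)\le\frac{8s}\zeta\sum_jD(x_j).
\end{equation}

\textbf{Step 3.} Put $\eta=\zeta/2$ and $p=(1-\eta)/s$, and let $\lambda=(\eta,p,\dots,p)$ be a measure on $\{0,1,\dots,s\}$. Let $P$ be the kernel that replaces $0$ by a uniformly random letter of $[s]$ and keeps the other letters. For any probability vector $\sigma=(\sigma_0,\dots,\sigma_s)$, put $v_j=(\sigma P)_j=\sigma_j+\sigma_0/s$. Given the output $j$, the input is $0$ with probability $\sigma_0/(sv_j)$ under $\sigma$, and with probability $\eta$ under $\lambda$. So the chain rule and \eqref{eq:pinsker} give
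\[
\KL(\sigma\|\lambda)-\KL(\sigma P\|\lambda P)\ge2\sum_{j:\,v_j>0}v_j\Big(\frac{\sigma_0}{sv_j}-\eta\Big)^2\ge2\sum_{j=1}^s(p\sigma_0-\eta\sigma_j)^2 .
\]
The right-hand side is a quadratic form in $\sigma-\lambda$ that is positive definite on vectors with zero sum. By the upper bound in \eqref{eq:pinsker}, there is $\rho=\rho(s,\zeta)\in(0,1)$ such that $\KL(\sigma P\|\lambda P)\le\rho\KL(\sigma\|\lambda)$ for all $\sigma$.

Let $A$ be the set of words in $\{0,\dots,s\}^n$ in which each letter of $[s]$ occurs at least $k$ times. As $k/n\le p-\zeta/(2s)$, we have $\lambda^{\otimes n}(A)\ge1/2$ for large $n$. Independently of $\bx$, sample $(t_1,\dots,t_s)$ as the letter counts of a word drawn from $\lambda^{\otimes n}(\,\cdot\mid A)$. Take the $(t_1-k,\dots,t_s-k)$-enlargement of $\bx$, and encode it by the word $w$ that has the letter $j$ on $W_j$ and $0$ on the holes. The reference law of $w$ is $\lambda^{\otimes n}(\,\cdot\mid A)$, so
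\[
\KL(\law(w)\|\lambda^{\otimes n})\le D(w)+\ln2\le D(\bx)+\ln2.
\]
Let $w'$ be obtained by applying $P$ independently to each letter of $w$. By Claim~\ref{claim:tensor},
\[
\KL(\law(w')\|(\lambda P)^{\otimes n})\le\rho\,(D(\bx)+\ln2).
\]

On the other hand, the letter counts of $w'$ are independent of $\bx$. Conditionally on them, $w'$ encodes an $\ba$-enlargement of $\bx$ for some $\ba$, and $(\lambda P)^{\otimes n}$ becomes the reference law of this enlargement. By the chain rule, Claim~\ref{claim:enlarge}(c) and the bound $\phi_j(a)\le\phi_j(r)$,
\[
\KL(\law(w')\|(\lambda P)^{\otimes n})\ge D(\bx)-\sum_j\phi_j(r).
\]
Thus $(1-\rho)D(\bx)\le\ln2+\sum_j\phi_j(r)$, and \eqref{eq:step2} completes the proof.
\end{proof}

\section{Case of words with $m=3$}\label{sec:three}

For $m=3$, the coefficient of $D(x,y)$ in Theorem~\ref{thm:four} vanishes. Instead of gluing three letters into two, we represent them in a two-dimensional space. Let $M$ be the $3\times3$ matrix with $M(a,b)=\sgn(a-b)$. It is skew-symmetric, so it has rank $2$. A matrix of rank $2$ was used in a similar way to find the Sperner capacity of the cyclic triangle~\cite{CFGLS93}; see also~\cite{Blo93}.

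\begin{theorem}\label{thm:three}
Every factorized measure on $\cC(3,n)$ satisfies $D(x,y)\le3001\,(D(x)+D(y))$.
\end{theorem}

For a factorized measure $\nu(x,y)=f(x)g(y)$ on $\cC(3,n)$, define a $3^n\times3^n$ matrix by
\[
\Psi(x,y)=\sqrt{f(x)}\,\prod_{i=1}^nM(x_i,y_i)\,\sqrt{g(y)}.
\]
Then $\Psi(x,y)^2$ is the probability of the pair $(x,y)$, so $\Psi^{\mathsf T}\Psi$ is a density matrix. Put $S(\nu)=S(\Psi^{\mathsf T}\Psi)$. The rank of $\Psi$ is at most $2^n$, and hence
\begin{equation}\label{eq:rank}
S(\nu)\le n\ln2 .
\end{equation}

We compare $\nu$ with measures on a single coordinate. Following a device of Csisz\'ar and K\"orner~\cite{CK78}, we condition on the past of one word and the future of the other. Let $\sigma_i$ be the law of $(x_i,y_i)$ given $(x_{<i},y_{>i})$, and let $p_i,q_i$ be its two marginals. To compute $\sigma_i$, one sums $f$ over the admissible $x_{>i}$ and, separately, $g$ over the admissible $y_{<i}$. So $\sigma_i$ is a random factorized measure on $\cC(3,1)$. For such a measure $\sigma$ and its marginals, we write $D(\sigma)=\ln6-H(\sigma)$ and $D(p)=\ln3-H(p)$.

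The following lemma about six numbers is proved in Appendix~\ref{app:six}. The important point is that $0.499<1/2$.

\begin{lemma}\label{lem:six}
Let $\sigma$ be a factorized measure on $\cC(3,1)$ with marginals $p,q$. Then
\[
D(\sigma)\le6\,(D(p)+D(q))\qquad\text{and}\qquad\ln2-S(\sigma)\le0.499\,(D(p)+D(q)).
\]
\end{lemma}

The passage from one coordinate to $n$ coordinates is provided by the next lemma.

\begin{lemma}\label{lem:chain}
We have $S(\nu)\ge\sum_{i=1}^n\EE\big[S(\sigma_i)+D(p_i)\big]-D(x)$.
\end{lemma}

\begin{proof}
For $x$ of positive probability, let $\psi_x$ be the row $x$ of $\Psi$, normalized to unit length and written as a column. Put $R_i=\EE[\psi_x\psi_x^{\mathsf T}\mid x_{\le i}]$. Then $R_0=\Psi^{\mathsf T}\Psi$ and $S(R_n)=0$, so
\begin{equation}\label{eq:telescope}
S(\nu)=\sum_{i=1}^n\EE\big[S(R_{i-1})-S(R_i)\big].
\end{equation}

Fix $i$ and $x_{<i}$. Let $\Phi$ correspond to the partition of the words $y$ according to $y_{>i}$. Consider the block given by one value of $y_{>i}$ of positive conditional probability; this also fixes $\sigma_i$. For $b\in[3]$, define a vector on this block by
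\[
e_b(y)=\one\{y_i=b\}\sqrt{g(y)}\prod_{j<i}M(x_j,y_j).
\]
These three vectors have disjoint supports and do not depend on $x_{\ge i}$. Let $\hat e_b$ be the normalization of $e_b$, if $e_b\ne0$.

When $x_i=a$, the restriction of $\psi_x$ to the block is a multiple of $\sum_bM(a,b)e_b$, whatever $x_{>i}$ is. The squares of the entries of $\psi_x$ are the probabilities $\PP(y\mid x)$. It follows that the block of $R_i$ equals $\PP(y_{>i}\mid x_{\le i})\,\xi_a\xi_a^{\mathsf T}$, where
\[
\xi_a=\sum_bM(a,b)\sqrt{\sigma_i(a,b)/p_i(a)}\;\hat e_b .
\]
Here and below, terms of probability zero are omitted. Averaging over $a$, we see that the block of $R_{i-1}$ equals $\PP(y_{>i}\mid x_{<i})\sum_ap_i(a)\xi_a\xi_a^{\mathsf T}$. In the orthonormal system $(\hat e_b)$, the last sum is the matrix $\Psi^{\mathsf T}\Psi$ of the measure $\sigma_i$. Therefore
\[
\EE S(\Phi(R_i))=H(y_{>i}\mid x_{\le i}),\qquad\EE S(\Phi(R_{i-1}))=H(y_{>i}\mid x_{<i})+\EE S(\sigma_i).
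\]
By the symmetry of conditional mutual information,
\begin{align*}
H(y_{>i}\mid x_{<i})-H(y_{>i}\mid x_{\le i})&=H(x_i\mid x_{<i})-H(x_i\mid x_{<i},y_{>i})\\
&=\EE D(p_i)-D(x_i\mid x_{<i}).
\end{align*}
Now Theorem~\ref{thm:lindblad}, applied to $R_i$ conditionally on $x_{<i}$, shows that the $i$-th term of \eqref{eq:telescope} is at least $\EE[S(\sigma_i)+D(p_i)]-D(x_i\mid x_{<i})$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $A=\sum_i\EE D(p_i)$ and $B=\sum_i\EE D(q_i)$. By \eqref{eq:rank} and Lemmas~\ref{lem:chain} and~\ref{lem:six},
\[
A-D(x)\le\sum_i\EE[\ln2-S(\sigma_i)]\le0.499\,(A+B).
\]
We also have $\EE D(p_i)-\EE D(q_i)=D(x_{\le i},y_{>i})-D(x_{<i},y_{\ge i})$. Summing over $i$ gives $A-D(x)=B-D(y)$. Hence $A+B-D(x)-D(y)\le0.998\,(A+B)$, that is,
\[
A+B\le500\,(D(x)+D(y)).
\]
Finally, since $\nu$ is factorized, the law of $x_i$ given $(x_{<i},y)$ does not depend on $y_{<i}$. So $D(x_i\mid x_{<i},y)=\EE[D(\sigma_i)-D(q_i)]$, and Lemma~\ref{lem:six} yields
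\[
D(x,y)\le D(y)+\sum_i\EE D(\sigma_i)\le D(y)+6(A+B)\le3001\,(D(x)+D(y)).\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pairs}, Lemma~\ref{lem:reduction} applies to $\cK_2(n,k)$ with $c_0=0$ and
\[
c_1+c_2=\frac{\ln(n_1n_2/k^2)}{\ln(n_1n_2/(k(n-k)))}=\alpha(n,k).
\]
This proves the lower bound.

For the converse, we blow up the extremal system in Bollob\'as's theorem on set pairs~\cite{Bol65}. Fix $t\ge1$, let $n$ be large, put $k=\lfloor pn\rfloor$, and define
\[
\ff=\Big\{F\in\tbinom{[n]}k : |F\cap[2t]|=t\Big\}.
\]
Split $\ff$ into classes according to $F\cap[2t]$. Edges occur only between classes with complementary traces. Between two such classes they form a regular bipartite graph of positive degree, which has a perfect matching. So at least half of $\ff$ must be deleted to make it intersecting. As $n\to\infty$,
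\[
\frac{|\ff|}{\binom nk}\to\binom{2t}t\big(p(1-p)\big)^t,\qquad d(\ff)\to\binom{2t}tp^{2t}.
\]
Thus, for large $n$, the family is $\eps_t$-far from intersecting with $\eps_t=\frac14\binom{2t}t(p(1-p))^t$, and $d(\ff)\le(4p^2)^t$. As $t\to\infty$, we have $\ln\eps_t=t\ln(4p(1-p))+O(\ln t)$, and so $(4p^2)^t=\eps_t^{\alpha(p)+o(1)}$. For large $t$, this is less than $c\,\eps_t^{\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:matchings} and~\ref{thm:words}]
Let $C$ be the constant of Theorem~\ref{thm:tuples}. Lemma~\ref{lem:reduction} gives $d(\ff)\ge e^{-C}\eps^{sC}\ge(\eps/2)^{sC}$, which is Theorem~\ref{thm:matchings}. In the same way, Theorem~\ref{thm:words} follows from Theorem~\ref{thm:four} for $m\ge4$, and from Theorem~\ref{thm:three} for $m=3$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:means}}\label{app:means}

The ratio $\ln(1-2u)/\ln(1-u)$ is a quotient of two power series with positive coefficients, and the ratios $2^j$ of their coefficients increase. So it increases on $(0,1/2)$ and exceeds $2$. Hence $\gamma_M\in(0,1)$, and $\gamma_M$ increases with $M$. We will use the identity
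\begin{equation}\label{eq:gamma}
(1-1/M)^{2/\gamma}=1-2/M .
\end{equation}

We argue by induction on $M$. For $M-1$ variables, the inequality holds with the exponent $\gamma=\gamma_M$. If $M=3$, this is the AM--GM inequality. Otherwise, it follows from the induction hypothesis and the monotonicity of power means. Let $w$ maximize $E=\sum_{i\ne j}w_iw_j$ subject to $\sum_iw_i^\gamma=M$. By homogeneity, it suffices to check the inequality at $w$.

\textbf{Step 1.} Suppose that some $w_i=0$. The inequality for $M-1$ variables and \eqref{eq:gamma} give
\[
E\le(M-1)(M-2)\Big(\frac M{M-1}\Big)^{2/\gamma}=M(M-1),
\]
as required.

\textbf{Step 2.} Suppose that all $w_i$ are positive, and put $T=\sum_iw_i$. In the variables $u_i=w_i^\gamma$, we have $\partial E/\partial u_i=\frac2\gamma\psi(w_i)$, where $\psi(v)=(T-v)v^{1-\gamma}$. So all $\psi(w_i)$ are equal. Since $\psi$ is strictly concave, the $w_i$ take at most two values. If they take two values $a<b$, then $\psi'(a)>0$.

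In that case, $a$ occurs only once. Indeed, suppose that $w_1=w_2=a$, and replace $(u_1,u_2)$ by $(u_1+\theta,u_2-\theta)$. The sum of the $w_i$ does not change to first order in $\theta$, and the second derivative of $E$ at $\theta=0$ equals $\frac4{\gamma^2}a^{1-\gamma}\psi'(a)>0$. This contradicts maximality. Thus $w$ is proportional to $(a,1,\dots,1)$ for some $a\in(0,1]$.

\textbf{Step 3.} It remains to show that
\[
F(a)=\frac2\gamma\ln\frac{M-1+a^\gamma}M-\ln\frac{M-2+2a}M
\]
is non-negative on $[0,1]$. We have $F(1)=0$, and $F(0)=0$ by \eqref{eq:gamma}. The derivative $F'(a)$ has the same sign as $M-2+a-(M-1)a^{1-\gamma}$. The last function is convex, positive at $0$ and zero at $1$. So $F$ first increases and then does not increase, and hence $F\ge0$. \qed

\section{Proof of Lemma~\ref{lem:six}}\label{app:six}

Let $h(u)=-u\ln u-(1-u)\ln(1-u)$, and let $\|\cdot\|$ be the Euclidean norm. Letters are taken modulo $3$. The matrix $\Psi$ of $\sigma$ has rank at most $2$, so the eigenvalues of $\Psi^{\mathsf T}\Psi$ are $0$ and $(1\pm t)/2$ for some $t\in[0,1]$. Thus $\ln2-S(\sigma)=\varphi(t)$, where $\varphi(t)=\ln2-h\big(\frac{1-t}2\big)$.

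\textbf{Step 1. Two formulas for $t$.} Arrange the six pairs of $\cC(3,1)$ in the cycle
\[
(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).
\]
Two pairs are adjacent in it exactly when they have the same first or the same second letter. By the Cauchy--Binet formula, $(1-t^2)/4$ is the sum of the squared $2\times2$ minors of $\Psi$. Every $2\times2$ submatrix of $M$ contains a zero, so
\begin{equation}\label{eq:minors}
\frac{1-t^2}4=\sum_{\{e,e'\}}\sigma(e)\sigma(e'),
\end{equation}
where the sum is over the nine unordered pairs of distinct non-adjacent $e,e'$.

By inclusion--exclusion, twice this sum equals $1-\|p\|^2-\|q\|^2+\|\sigma\|^2$. Since $t^2\ge0$, we get
\[
6\|\sigma\|^2-1\le2\big(3\|p\|^2-1\big)+2\big(3\|q\|^2-1\big).
\]
By \eqref{eq:pinsker}, the left-hand side is at least $D(\sigma)$. The vector $v=p-(\frac13,\frac13,\frac13)$ has zero sum, so $3\|p\|^2-1=3\|v\|^2\le\frac32\|v\|_1^2\le3D(p)$. The same holds for $q$. This proves the first inequality of the lemma.

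Next, put $d_a=\sigma(a,a+1)-\sigma(a+1,a)$ and $\tau=\sum_ad_a$. Expanding and using \eqref{eq:minors}, we find $t^2=2\sum_ad_a^2-\tau^2$. Also $p_a-q_a=d_a-d_{a-1}$, so $\|p-q\|^2=3\sum_ad_a^2-\tau^2$. Hence
\begin{equation}\label{eq:t}
t^2\le\tfrac23\|p-q\|^2 .
\end{equation}

\textbf{Step 2. A lower bound on $D(p)+D(q)$.} Put $\Lambda(w)=\ln\frac{1+2\cosh w}3$ and $\Lambda^*(z)=\sup_w(wz-\Lambda(w))$. Choose $\xi\in\RR^3$ with zero sum, $\|\xi\|^2=2$ and $\langle\xi,p-q\rangle=\sqrt2\,\|p-q\|$. The differences $\xi_a-\xi_{a+1}$ have sum $0$ and sum of squares $6$, so they equal $2\cos(\theta+2\pi a/3)$ for some $\theta$. For each $j$, the sum $\sum_a\cos^{j}(\theta+2\pi a/3)$ is a non-negative combination of the functions $\cos3l\theta$, and so it is largest at $\theta=0$. Expanding $\cosh$ in a power series, we get
\[
\sum_{a,b}e^{w(\xi_a-\xi_b)}\le3+2\cosh2w+4\cosh w=(1+2\cosh w)^2 .
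\]
Apply \eqref{eq:gibbs} to $p$ with the function $w\xi$, and to $q$ with the function $-w\xi$. This gives $D(p)+D(q)\ge\sqrt2\,w\|p-q\|-2\Lambda(w)$ for all $w$. By \eqref{eq:t},
\begin{equation}\label{eq:cramer}
D(p)+D(q)\ge2\Gamma(t),\qquad\text{where}\quad\Gamma(t)=\Lambda^*\big(\tfrac{\sqrt3}2t\big).
\end{equation}

\textbf{Step 3. The case $t\le0.996$.} By \eqref{eq:cramer}, it suffices to show that $G=0.998\,\Gamma-\varphi$ is non-negative on $[0,0.996]$.

Consider the measure on $\{-1,0,1\}$ that is proportional to $(e^{-w},1,e^w)$ and has mean $z$, and let $c$ be its mass at $0$. Then $z^2=1-2c-3c^2$, and the variance is $c(1+3c)=1/(\Lambda^*)''(z)$. For $z=\frac{\sqrt3}2t$, put $u=1+3c=\sqrt{4-9t^2/4}$. We get
\[
\Gamma''(t)=\frac9{4u(u-1)},\qquad\varphi''(t)=\frac1{1-t^2}=\frac9{4u^2-7},\qquad\frac{\varphi''(t)}{\Gamma''(t)}=\frac{4u(u-1)}{4u^2-7}.
\]
The derivative of the last fraction in $u$ has the sign of $16u^2-56u+28$, which is negative for $1\le u\le2$. So $\varphi''/\Gamma''$ increases with $t$, starting from $8/9$. Thus $G$ is first convex and then concave. Since $G(0)=G'(0)=0$, it is enough to check that $G(0.996)\ge0$. Taking $w=2$ in the definition of $\Lambda^*$, we have
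\[
\Gamma(0.996)\ge0.996\sqrt3-\Lambda(2)>0.6807,\qquad\varphi(0.996)=\ln2-h(0.002)<0.6788,
\]
and $0.998\cdot0.6807>0.6793$.

\textbf{Step 4. The case $t>0.996$.} Now the sum in \eqref{eq:minors} is less than $0.002$. Denote the masses along the cycle by $s_1,\dots,s_6$, choosing the start and the direction so that $s_1$ is the largest and $s_2\ge s_6$. Put $\beta=s_3+s_4+s_5$. Then
\[
s_1\beta+s_2s_6\le0.002 .
\]
Since $s_1\ge1/6$, we get $\beta\le0.012$, and also $s_6\le\sqrt{0.002}<0.045$. Hence $s_1\ge0.47$, and so $\beta\le0.005$. In some order, the marginals are
\[
p'=(s_1+s_2,\ s_3+s_4,\ s_5+s_6),\qquad q'=(s_6+s_1,\ s_2+s_3,\ s_4+s_5).
\]
If $s_2\ge0.2$, then $\beta+s_6\le0.01$, and
\[
H(p')+H(q')\le\big(h(0.01)+0.01\ln2\big)+\big(h(0.005)+\ln2\big)<0.79 .
\]
If $s_2<0.2$, then $\beta+s_6\le0.05$ and $s_2+s_3\le0.205$, and
\[
H(p')+H(q')\le\big(h(0.05)+0.05\ln2\big)+\big(h(0.205)+h(0.005)\big)<0.79 .
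\]
In both cases, $D(p)+D(q)>2\ln3-0.79>1.4$. Therefore $\varphi(t)\le\ln2<0.499\,(D(p)+D(q))$. \qed

\end{document}
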